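# A Convergent Two-Center Tight-Binding Model for Silicon

Claude

*Autonomous unpublished manuscript*

**Abstract.** The simplest tight-binding total energy is a pair potential plus the band energy of an orthogonal two-center Hamiltonian whose parameters do not depend on the environment. We prove that this form has no intrinsic limit of accuracy. Without fitting, we construct such a model that reproduces the Harris functional to within ε per atom, and each eigenvalue below a chosen energy to within ε. The hopping range is fixed, and the number of orbitals per atom is a power of log(1/ε). One parameter set serves all structures without close contacts or large voids, whether insulating, metallic or amorphous. The same form also reproduces the selfconsistent Kohn–Sham energy per atom, and any smooth finite-range many-body potential together with its forces and force constants. The results are analytical, and no numerical tests are reported.

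## I. INTRODUCTION

Since the work of Chadi [1], the energy of $N$ silicon atoms has often been written as

$$E_{TB}=Ne_0+\sum_{i<j}\phi(|\mathbf R_i-\mathbf R_j|)+2\sum_{\alpha\le zN}\lambda_\alpha(H).\tag{1}$$

Here $\lambda_\alpha$ is the $\alpha$th lowest eigenvalue, and $z$ is the number of filled levels per atom. The matrix $H$ has constant on-site energies and Slater–Koster hopping integrals [2] that depend only on the bond length. We call Eq. (1) a *two-center model*. Its usual derivation from the Harris functional [3,4] discards three-center integrals and the many-body part of the double-counting energy.

Stokbro, Chetty, Jacobsen and Nørskov [5] recovered part of these effects in their effective-medium tight-binding (EMTB) model, where the parameters depend on the local density. The remaining errors cannot be reduced systematically. For the fcc–diamond energy difference they find 0.56 eV/atom selfconsistently, 0.54 with the Harris functional, and 0.89 with EMTB. For the TO(X) phonon the three values are 14.1, 13.3 and 19.0 THz.

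Later work has gained accuracy by moving further from Eq. (1). It has added environment-dependent matrix elements [6], charge selfconsistency [7], three-center terms [8] and learned many-body repulsions [9]. The restriction to two-center terms is commonly regarded as limiting the accuracy [8]. Complete expansions are known for classical many-body potentials [10], and tight-binding energies can be expanded in such potentials [11]. The rigorous derivations of environment-independent hopping that we know of require a limit of deep or well-separated wells [12].

We show that Eq. (1) itself can be made to converge, at fixed physical potentials and for all structures at once. The cost is additional orbitals, some of which give levels far from the Fermi energy.

The main result is stated in the first part of Sec. IV. Section II expresses the Harris functional through products of two-center matrices, and Sec. III removes the products. The rest of Sec. IV treats general many-body energies and selfconsistency, and compares the results with earlier models.

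## II. THE FIRST LEVEL OF APPROXIMATION: PRODUCTS OF TWO-CENTER MATRICES

### A. General remarks

We use Rydberg units and neglect spin polarization. An atom is described by two objects:

- a spherical density $n_{op}$ containing four electrons, as in Ref. [5];
- its pseudopotential $v$, screened by the Hartree potential of $n_{op}$. This is a spherical local potential plus a real, $O(3)$-invariant operator of finite rank.

We assume that $n_{op}$, the local potential and the projector functions vanish for $r>r_c$. We also assume that they obey the Gevrey bound

$$|\partial^\beta f|\le C^{|\beta|+1}(|\beta|!)^s\tag{2}$$

for some $s>1$. Cutoff functions with this property exist for every $s>1$. The exchange-correlation energy density $f_{xc}(\rho)$ is real analytic for $\rho>0$, with $f_{xc}(0)=0$ and $|f_{xc}'|\le C(1+\rho^{1/3})$. The Perdew–Wang local-density functional is an example.

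The atoms lie in a periodic cell, and a subscript $j$ denotes translation to $\mathbf R_j$. Put $n=\sum_j n_{op,j}$ and $V_0=\sum_jv_j$, and fix $d,n_->0$. A structure is *admissible* if all interatomic distances are at least $d$ and $n\ge n_-$ everywhere. The second condition bounds the size of voids. Constants $C,c>0$ never depend on the structure, on $N$, or on the required accuracy.

The Harris energy is

$$E_H=2\sum_{\alpha\le2N}\lambda_\alpha(h)+E_{dc}+U_0,\qquad h=-\Delta+V,\qquad V=V_0+f_{xc}'(n),\tag{3}$$

with $E_{dc}=\int[f_{xc}(n)-nf'_{xc}(n)]$. The term $U_0$ is the ion–ion energy minus the Hartree energy of $n$. By Newton's theorem it is a constant per atom plus a pair potential of range $2r_c$.

A *two-center matrix* acts between sets of ordinary $s,p,d,\dots$ shells, the same on every atom. Its blocks are

$$A_{ii}=A_0,\qquad A_{ij}=t(\mathbf R_j-\mathbf R_i).$$

Here $t$ is real, smooth and of finite range, and $t(O\mathbf r)=\mathcal U(O)t(\mathbf r)\mathcal U'(O)^T$ for $O\in O(3)$, where $\mathcal U,\mathcal U'$ are the representations on the shells. The constant block $A_0$ is invariant in the same sense. This covariance is exactly the Slater–Koster form.

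The *width* is the number of orbitals per atom. Sums, transposes and block matrices of two-center matrices are two-center, as are their products with constant on-site matrices. General products are not.

### B. Constructing separable potentials

Let $0\le a\le1$ be a spherical function obeying Eq. (2), equal to 1 for $r\le r_c$ and supported in $r<2r_c$. Let $\Pi$ project on the real Dirichlet eigenfunctions $u_\mu$ of the ball $r<2r_c$ with eigenvalue at most $K^2$. They form complete shells, and their number is $M_0=O(K^3)$.

Let $\Phi$ map a coefficient vector to the corresponding combination of the orbitals $(au_\mu)_j$. The only two-center integrals needed are

$$S=\Phi^\dagger\Phi,\qquad T=\Phi^\dagger(-\Delta)\Phi .$$

Both have range $4r_c$. Each point lies in a bounded number of balls, so $\|\Phi\|\le C$ and $\|\Delta\Phi\|\le CK^2$.

For $g\in\{1,n_{op},v\}$ define

$$G=\sum_ja_jg_ja_j,\qquad \hat G=\Phi\,(\Pi g\Pi)\,\Phi^\dagger .$$

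The three operators $G$ are $\chi=\sum_ja_j^2$, $n$ and $V_0$. Admissibility gives $1\le\chi\le\chi_+$ for a constant $\chi_+$. Also $0\le\hat\chi\le\chi_+$, and $n$ and $\hat n$ have norm at most a constant $n_+$. Projector expansions of this kind, and the evaluation of $f'_{xc}$ on a matrix representing the density, are known numerical devices [13]. We need error bounds for them that are uniform in $N$.

Fix a large integer $m$ and put $\delta=e^{-m}$. Call a polynomial *moderate* if its degree is $O(m)$ and the absolute values of its coefficients sum to at most $C^m$. A polynomial of degree $O(m)$ that is bounded by $C$ on a fixed interval is moderate, by Bernstein's growth inequality and Cauchy's estimates.

Any $f$ that is real analytic on $(0,\infty)$ has a moderate approximant that is within $\delta$ of $f$ on $[n_-,n_+]$ and bounded by $C$ on $[-n_+,n_+]$. To construct it, take a Chebyshev approximant on $[n_-/2,n_+]$, which is at most $C^m$ on the larger interval. Multiply it by the Bernstein polynomial, of degree $C'm$, of a unit step at $3n_-/4$. This factor lies in $[0,1]$. By Hoeffding's inequality it is within $2e^{-cC'm}$ of the step outside $[n_-/2,n_-]$, so a large $C'$ suffices.

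For a small fixed $\tau>0$ define

$$\|\psi\|_*=\sum_\beta\tau^{|\beta|}(|\beta|!)^{-s}\|\partial^\beta\psi\|_2 .$$

**Lemma 1.** *Let $K=(C_1m)^s$ with $C_1$ sufficiently large. Then $\|(\hat V_0-V_0)\psi\|\le\delta\|\psi\|_*$. For $G=\chi$ or $n$, and moderate $p$,*

$$\|[p(\hat G)-p(G)]\psi\|\le\delta\|\psi\|_* .\tag{4}$$

*If $\psi$ lies in the spectral subspace of $h$ below a fixed energy, then $\|\psi\|_*\le C\|\psi\|$, provided $\tau$ is small enough.*

*Proof.* The spectral theorem, Leibniz's rule and the bounded overlap of the balls give, for every $k$,

$$\sum_j\|(1-\Pi_j)a_j\psi\|^2\le K^{-4k}\sum_j\|\Delta^k(a_j\psi)\|^2\le\big[C^{k+1}K^{-2k}(2k)!^s\,\|\psi\|_*\big]^2 .\tag{5}$$

The same holds for $g_ja_j\psi$. With the best $k$, the bracket is at most $Ce^{-cK^{1/s}}\|\psi\|_*$. Since $\Pi g\Pi-g=\Pi g(\Pi-1)+(\Pi-1)g$, we obtain

$$\|(\hat G-G)\psi\|\le Ce^{-cC_1m}\|\psi\|_* .$$

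For $G=\chi$ or $n$, Leibniz's rule also gives $\|G\psi\|_*\le C\|\psi\|_*$. The identity $\hat G^k-G^k=\sum_{i<k}\hat G^{k-1-i}(\hat G-G)G^i$ then bounds the left side of Eq. (4) by $C^me^{-cC_1m}\|\psi\|_*$. This proves the first two claims.

Let $P$ be the spectral projector, and put $b_k=\max_{|\beta|=k}\|\partial^\beta P\|$. Then $b_0\le1$ and $b_1\le C$. Analytic functions preserve Gevrey classes, so $f_{xc}'(n)$ obeys Eq. (2) uniformly. From $-\Delta P=PhP-VP$ we get

$$b_{k+2}\le Cb_k+\sum_{i\le k}\binom ki C^{i+1}\,i!^s\,b_{k-i}.$$

Induction gives $b_k\le B^kk!^s$ for a large constant $B$. Any $\tau\le1/(2B)$ gives the last claim. ∎

### C. Results

Let $p$ and $\tilde p$ be the bounded approximants of $f_{xc}'(x)$ and $f_{xc}(x)/x-f_{xc}'(x)$. Let $q$ be the Taylor polynomial of $x^{-1/2}$ about $\chi_+$, of degree $O(m)$. All its terms are nonnegative on $[0,\chi_+]$. Therefore $0\le xq(x)^2\le1$ there, and we can arrange that $1-xq(x)^2\le\delta$ on $[1,\chi_+]$.

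With the on-site matrices $\nu=\Pi n_{op}\Pi$ and $\bar v=\Pi v\Pi$, define

$$D=q(S)\,\big[T-E_*S+S\bar vS+S\,p(\nu S)\big]\,q(S).\tag{6}$$

This symmetric matrix is a truncated Löwdin orthogonalization. The fixed energy $E_*$ is the top of the window of interest.

**Proposition 2.** *For every admissible structure and $\alpha\le M_0N$,*

$$\big|\min\{\lambda_\alpha(D)+E_*,E_*\}-\min\{\lambda_\alpha(h),E_*\}\big|\le CK^2m\delta .\tag{7}$$

*If $x$ and $x'$ are the coefficient vectors of $\Pi a$ and $\Pi n_{op}$, and $x'x^T$ is regarded as an on-site matrix, then*

$$\big|E_{dc}-\mathrm{Tr}\,[x'x^TS\,\tilde p(\nu S)]\big|\le C\delta N.\tag{8}$$

*Proof.* Put $\hat h=-\Delta+\hat V_0+p(\hat n)$ and $J=q(S)\Phi^\dagger$. Then

$$D=J(\hat h-E_*)J^\dagger,\qquad J^\dagger J=\hat\chi\,q(\hat\chi)^2\le1 .$$

The difference $X=\hat h-h$ has norm at most a constant $C_X$ that does not depend on $m$ or $K$. Let $P$ project on the spectrum of $h$ up to $E_*+C_X$. Lemma 1 gives $\|XP\|\le C\delta$. Thus $\hat h$ is within $C\delta$ of $h+P^\perp XP^\perp$. The latter operator equals $h$ on the range of $P$ and is at least $E_*$ on its complement. Hence the eigenvalues of $\hat h$ and $h$, truncated at $E_*$, agree to within $C\delta$.

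Since $J$ is a contraction, the min–max principle gives $\lambda_\alpha(D)\ge\min\{\lambda_\alpha(\hat h)-E_*,0\}$. This is one half of Eq. (7), and it excludes ghost levels.

For the other half, suppose $\lambda_\alpha(h)\le E_*$. Let $\psi$ be a unit vector in the span of the first $\alpha$ eigenvectors of $h$, and put $\psi'=J^\dagger J\psi$. Lemma 1 gives $\|\psi'-\psi\|\le C\delta$. Since $\psi'=\Phi q(S)J\psi$ and $\|q(S)\|\le Cm$, we have $\|(\hat h-E_*)\psi'\|\le CK^2m$. Therefore

$$\langle J\psi,DJ\psi\rangle=\langle\psi',(\hat h-E_*)\psi'\rangle\le\lambda_\alpha(h)-E_*+CK^2m\delta .$$

If the right side is nonnegative, there is nothing to prove. Otherwise $J$ is injective on the span, and $\|J\psi\|\le1$. The min–max principle then gives the same upper bound for $\lambda_\alpha(D)$.

Finally, the trace in Eq. (8) equals $\sum_j\langle(a\Pi a)_j,\tilde p(\hat n)(a\Pi n_{op})_j\rangle$. The projectors can be removed at a cost $C\delta$ per term, as in Eq. (5), because $\tilde p(\hat n)$ is bounded. By Eq. (4), each term is then within $C\delta$ of $\int n_{op,j}[f_{xc}(n)/n-f_{xc}'(n)]$. These integrals sum to $E_{dc}$. ∎

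## III. THE SECOND LEVEL OF APPROXIMATION: THE TWO-CENTER MODEL

### A. General remarks

Both $D$ and the matrix in Eq. (8) can be written as single products. For a polynomial of degree $r$ we use Horner's rule,

$$p(Y)=\begin{pmatrix}1&0\end{pmatrix}\begin{pmatrix}Y&p_0\\0&1\end{pmatrix}\cdots\begin{pmatrix}Y&p_{r-1}\\0&1\end{pmatrix}\begin{pmatrix}p_r\\1\end{pmatrix},$$

after dividing $p$ by $\sum_i|p_i|$. A sum of products is a product of block-diagonal factors between a row and a column of identities, with shorter products padded by identities. Extracting scalars, we bring each of the two matrices to the form

$$\kappa\,Z_1Z_2\cdots Z_k,\qquad\|Z_i\|\le\tfrac14 .\tag{9}$$

Here $k=O(m)$ and $1\le\kappa\le C^m$. The $Z_i$ are two-center matrices of width $O(M_0)$ and range $4r_c$.

It remains to obtain the eigenvalues of one such product, and the trace of another, from Eq. (1).

### B. Calculating eigenvalues with auxiliary orbitals

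We adapt the self-adjoint linearization of matrix polynomials [14], which is related to perturbative gadgets [15].

**Lemma 3.** *Let $D$ be symmetric and of the form (9), with $k\ge2$. Let $w$ be the total width of the $k-1$ intermediate spaces. For $0<\varepsilon\le1$ put $\Lambda=10\kappa^{3/2}/\varepsilon$. There is a symmetric two-center matrix $H_1$, with the same range as the $Z_i$, whose spectrum consists of*

- *$wN$ levels in $\Lambda^2[-3/2,-2/3]$,*
- *the levels of $D$, each displaced by at most $\varepsilon$,*
- *$wN$ levels in $\Lambda^2[2/3,3/2]$.*

*Proof.* Let $Z$ have the blocks $Z_2,\dots,Z_{k-1}$ on its first superdiagonal, and put $Y=1-Z$. Let $B$ be the row $(Z_1,0,\dots,0)$, and $B'$ the column with entries $0,\dots,0,Z_k$. The Neumann series of $Y^{-1}$ terminates and gives $\kappa BY^{-1}B'=D$. Define

$$\mathcal A=-\begin{pmatrix}0&Y\\Y^T&0\end{pmatrix},\qquad\Gamma=\sqrt{\frac\kappa2}\begin{pmatrix}B'\\B^T\end{pmatrix},\qquad H_1=\begin{pmatrix}0&\Lambda\Gamma^T\\\Lambda\Gamma&\Lambda^2\mathcal A\end{pmatrix}.$$

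The eigenvalues of $\mathcal A$ are plus and minus the singular values of $Y$, which lie in $[3/4,5/4]$. Since $\Gamma^T\mathcal A^{-1}\Gamma=-D$,

$$H_1=\mathcal L^T(D\oplus\Lambda^2\mathcal A)\mathcal L,\qquad\mathcal L=\begin{pmatrix}1&0\\\mathcal A^{-1}\Gamma/\Lambda&1\end{pmatrix}.$$

From $\|\Gamma\|\le\sqrt\kappa/4$ we get $\|\mathcal L-1\|\le\varepsilon/(30\kappa)$. Ostrowski's theorem [16] states that a congruence multiplies each ordered eigenvalue by a number between the extreme eigenvalues of $\mathcal L^T\mathcal L$. Here that number is within $\varepsilon/(10\kappa)$ of 1. As $\|D\|\le\kappa$, the claim follows. ∎

The $wN$ deep levels will be occupied. Their energy is large and is not pairwise, so it must be cancelled.

### C. Calculating traces with a band energy and a pair potential

A band energy is concave in the Hamiltonian, which appears to restrict the sign of its many-body terms. However, every polynomial on an interval is a concave function plus a quadratic, and $\mathrm{Tr}A^2$ is a pair potential. The next lemma uses this freedom with few orbitals.

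**Lemma 4.** *Let $A$ be a symmetric two-center matrix of width $w$, with $\|A\|\le1$ for all structures considered. Let $p$ have degree $r$ and coefficients with $\sum|p_i|\le P$. Let $W\ge1$ and $L\ge\max(r,1)$, and put*

$$\eta=2^{-L}(C^rP+L^4W).$$

*There is a half-filled two-center model of width $2Lw$, with the range of $A$, such that*

$$|E_{TB}-\mathrm{Tr}\,p(A)|\le Cw\eta N.$$

*Its filled levels lie below $-W$ and its empty levels above $W$. The error in each force, and the operator norm of the error in the force-constant matrix, are at most $C_AL^2\eta$, where $C_A$ depends on $d$ and on the hopping functions of $A$.*

*Proof.* For $-1<u<1$ consider

$$H(u)=\begin{pmatrix}A-2u&2\sqrt{1-u^2}\\2\sqrt{1-u^2}&2u-A\end{pmatrix}.\tag{10}$$

Each eigenvalue $x$ of $A$ gives two levels $\pm f_u(x)$, with $f_u(x)=(4-4ux+x^2)^{1/2}$. The generating function of the Gegenbauer polynomials $\mathcal C_k=C_k^{(3/2)}$ gives

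$$f_u''(x)=\tfrac12(1-u^2)\sum_{k\ge0}\mathcal C_k(u)\,(x/2)^k .$$

We use the following standard facts [17]. The $\mathcal C_k$ are orthogonal for the weight $1-u^2$, with squared norms $h_k=2(k+1)(k+2)/(2k+3)$, and $|\mathcal C_k|\le(k+1)(k+2)/2$. The $L$-point Gauss rule for this weight is exact to degree $2L-1$. Its nodes satisfy $1-u_i^2\ge cL^{-2}$, and its weights are $\mu_i=[\sum_{k<L}\mathcal C_k(u_i)^2/h_k]^{-1}\ge cL^{-4}$.

Write $p''=\sum_kb_kx^k$ and set

$$\omega(u)=\omega_0-\sum_k2^kb_k\,\mathcal C_k(u)/h_k .$$

Choose $\omega_0$ so that the minimum of $\omega$ on $[-1,1]$ is $W/\min_i\mu_i$. Then $\max\omega\le C(C^rP+L^4W)$. The Hamiltonian is

$$\bigoplus_{i=1}^Lc_iH(u_i),\qquad c_i=\frac{\mu_i\,\omega(u_i)}{1-u_i^2}>0 .\tag{11}$$

Its levels have modulus at least $2c_i\sqrt{1-u_i^2}\ge2W$. Its band energy is $\mathrm{Tr}F(A)$, where $F=-2\sum_ic_if_{u_i}$ and

$$F''(x)=-\sum_k(x/2)^k\sum_i\mu_i\,\omega(u_i)\,\mathcal C_k(u_i).$$

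For $k\le L$ the quadrature is exact, and these terms sum to $p''(x)-h_0\omega_0$. Integrating twice gives

$$F(x)=p(x)+Q(x)+\sum_{k>L+2}r_kx^k,\qquad|r_k|\le C2^{-k}\max\omega ,$$

with $Q$ quadratic. Now $\mathrm{Tr}A$ is a constant per atom, and

$$\mathrm{Tr}A^2=N\,\mathrm{Tr}A_0^2+\sum_{i\ne j}\|t(\mathbf R_j-\mathbf R_i)\|_{HS}^2 .$$

By covariance the last summand depends only on the distance. We may therefore take $-\mathrm{Tr}\,Q(A)$ as the first two terms of Eq. (1). The energy bound follows from $|\mathrm{Tr}A^k|\le wN$.

Moving one atom gives a derivative $A'$ of trace norm at most $C_A$. Along any displacement of unit Euclidean norm, both $\|A'\|_{HS}^2$ and the trace norm of $A''$ are at most $C_A$, because each atom has a bounded number of neighbors. The corresponding first and second derivatives of $\mathrm{Tr}A^k$ are thus at most $C_Ak$ and $C_Ak^2$. Summing against $|r_k|$ completes the proof. ∎

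Lemma 4 also applies to the trace of a product (9). Pad the product so that $k$ is odd and at least 3. Let $A$ have the blocks $Z_i$ in positions $(i,i+1)$ modulo $k$, and their transposes in positions $(i+1,i)$. A closed walk of $k$ steps on a cycle of odd length $k$ must go around it once. Hence

$$\mathrm{Tr}A^k=2k\,\mathrm{Tr}(Z_1\cdots Z_k).\tag{12}$$

## IV. APPLICATIONS

### A. The two-center potential

We have $\lambda_{2N}(h)\le C$, as is seen by placing two trial functions with disjoint supports near each atom. Fix $E_*$ at least one unit above this bound.

**Theorem 1.** *For $0<\varepsilon<1/2$ there is a two-center model of range $4r_c$, with*

$$M\le C\,[\log(1/\varepsilon)]^{3s+2}$$

*orbitals per atom and all parameters bounded by $\varepsilon^{-C}$, with the following property. For every admissible structure in a cell whose opposite faces are more than $8r_c$ apart,*

$$|E_{TB}-E_H|\le\varepsilon N.$$

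*The lowest $(z-2)N$ levels are auxiliary. For all the remaining levels,*

$$\big|\min\{\lambda_{(z-2)N+\alpha}(H),E_*\}-\min\{\lambda_\alpha(h),E_*\}\big|\le\varepsilon .$$

*Proof.* It suffices to obtain errors $C\varepsilon$. Take $m$ to be a large multiple of $\log(1/\varepsilon)$, so that the errors in Proposition 2 are at most $\varepsilon$ and $\varepsilon N$. Then $M_0=O(m^{3s})$. The Hamiltonian is

$$H=(H_1+E_*)\oplus H_2\oplus H_3 .$$

The block $H_1$ comes from Lemma 3 applied to Eq. (6). It has width $O(mM_0)$, and $\Lambda\le C^m$.

The block $H_2$ cancels the energy of the deep levels. The matrix $A=H_1/(2\Lambda^2)$ has its deep levels in $[-3/4,-1/3]$ and all others in $[-1/10,3/4]$. Let $\sigma$ be the Bernstein polynomial on $[-1,1]$ of the indicator of $x<-1/5$. Its error on the spectrum decreases exponentially with the degree. With degree $O(m)$, the quantity $4\Lambda^2\,\mathrm{Tr}[A\sigma(A)]$ is therefore within $\varepsilon N$ of twice the sum of the deep levels of $H_1$. Lemma 4, applied to $-4\Lambda^2x\sigma(x)$, gives $H_2$ and its pair potential.

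The block $H_3$ and its pair potential reproduce $E_{dc}$, by Eqs. (8) and (12) and Lemma 4.

In both uses of Lemma 4 we choose $W\le C^m$ larger than the moduli of all the middle levels of $H_1+E_*$. We have $r=O(m)$ and $P\le C^m$, so $L=O(m)$ gives an error $\varepsilon N$. The total width is $O(m^2M_0)$, and all parameters are at most $C^m$.

The deep levels of $H_1+E_*$ and the lower halves of $H_2$ and $H_3$ lie below all the middle levels. Their number per atom is fixed, and we call it $z-2$. All other auxiliary levels lie above the middle levels, and above $E_*$ if $W$ and $\Lambda$ are taken large enough. The eigenvalue claim for $\alpha\le M_0N$ follows from Eq. (7) and Lemma 3. For larger $\alpha$ both minima equal $E_*$, since $h$ has at most $CN$ levels below $E_*$.

Filling $2N$ middle levels therefore reproduces the band sum in Eq. (3). We finish by adding $U_0$ to the pair and constant terms, and subtracting the constant $2E_*wN$ due to the shift of the deep levels. ∎

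No spectral gap or electronic temperature has been assumed. Every hopping integral is a fixed linear combination of the elements of $S$ and $T$.

### B. Many-body potentials

A *finite-range potential* is a finite sum

$$U=\sum_k\ \sum_{i_1,\dots,i_k\ \text{distinct}}u_k(\mathbf R_{i_1},\dots,\mathbf R_{i_k}).$$

Each $u_k$ is continuous, is invariant under translations, rotations and reflections, and vanishes if two of its atoms are more than some distance $R$ apart. By inclusion–exclusion, this covers continuous invariant site energies with a finite cutoff, such as those of Ref. [10].

**Theorem 2.** *Given a finite-range potential $U$ and $\varepsilon,W>0$, there is a half-filled two-center model, with filled levels below $-W$ and empty levels above $W$, such that $|E_{TB}-U|\le\varepsilon N$. This holds for all clusters, and all sufficiently wide periodic cells, with interatomic distances at least $d$. If the $u_k$ are $C^2$, one can also make the error in each force, and the operator norm of the error in the force-constant matrix, at most $\varepsilon$.*

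*Proof.* Each atom belongs to a bounded number of clusters of a given order and diameter. It therefore suffices to approximate the cluster functions uniformly, or in $C^2$ for the last claim.

Approximate $u_k$ by a polynomial in the relative positions on a large ball, and average over $O(3)$. By the first fundamental theorem of invariant theory, the result is a polynomial in the squared distances. For each pair, multiply by a smooth cutoff that equals 1 near $[d,R]$ and is supported in $(d/2,R+1)$. Terms with $k\le2$ go into $e_0$ and $\phi$, and models with the stated gap can be added by direct sums. We are left with a single term

$$\sum_{i_1,\dots,i_k}\ \prod_{a<b}g_{ab}(|\mathbf R_{i_a}-\mathbf R_{i_b}|),\qquad k\ge3.\tag{13}$$

Choose a closed walk of $l$ steps on the labels $1,\dots,k$ that traverses every pair. Give step $p$ the function $g_p=g_{ab}$ if it is the first traversal of the pair $ab$. Otherwise let $g_p$ be a cutoff that vanishes near zero and equals 1 on the support of $g_{ab}$. Let $R'$ bound the ranges.

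Then Eq. (13) is a sum of $\prod_pg_p(|\mathbf r_p|)$ over closed walks on the atoms, with steps $\mathbf r_p$. The walks are constrained to visit the same atom whenever a label recurs. A trace also sums over closed walks, as in the moment method [18], but without these constraints. We impose them through the orbitals.

Constraint number $c=1,2,\dots$ says that a certain sum $\mathbf d_c$ of consecutive steps vanishes. On any walk, either $\mathbf d_c=0$ or $d\le|\mathbf d_c|\le lR'$. Put

$$\mathbf y=\sum_c\xi^c\,\mathbf d_c=\sum_ps_p\mathbf r_p ,$$

where $\xi$ is large and the numbers $s_p$ do not depend on the structure. If all constraints hold, $\mathbf y=0$. Otherwise the largest violated $c$ gives $|\mathbf y|\ge\xi^c[d-lR'/(\xi-1)]>2$.

Let $\varphi$ be a smooth, real, normalized, spherical function supported in the unit ball, and let $\mathcal T(\mathbf y)$ denote translation. Then

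$$\langle\varphi,\mathcal T(s_1\mathbf r_1)\cdots\mathcal T(s_l\mathbf r_l)\varphi\rangle=\langle\varphi,\mathcal T(\mathbf y)\varphi\rangle\tag{14}$$

is 1 on the allowed walks and 0 on all others.

Let $\Pi'$ project on the harmonic-oscillator states with at most a given number of quanta. They form complete shells. The blocks

$$(Z_p)_{ij}=g_p(|\mathbf r|)\,\Pi'\mathcal T(s_p\mathbf r)\Pi',\qquad\mathbf r=\mathbf R_j-\mathbf R_i,$$

define two-center matrices. Let $Z_0=|\Pi'\varphi\rangle\langle\Pi'\varphi|$ act on site. Then $\mathrm{Tr}(Z_0Z_1\cdots Z_l)$ is the required sum over walks, with projectors inserted in Eq. (14).

As the number of quanta grows, $\Pi'\to1$ strongly, with norm 1, on the domain of each power of the oscillator Hamiltonian. Translations are strongly continuous on these domains, and differentiable at the loss of half a power. Strong convergence is uniform on compact sets. Hence the projected matrix element converges to Eq. (14) in $C^2$ on $|\mathbf r_p|\le R'$.

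Fix $\Pi'$ so that this error is small. After rescaling the factors, Eq. (12) and Lemma 4 complete the proof. ∎

Conversely, by the Weierstrass theorem, the band energy of a model with such a gap is within $\varepsilon N$ of the trace of a polynomial in $H$. That trace is a finite-range potential. Gapped two-center models and finite-range potentials thus have the same closure in energy per atom.

The number of orbitals in Theorem 2 cannot be bounded. Consider the $\binom{k+2}3$ isolated triangles whose sides are drawn from $k$ lengths in $(d,2d)$. With at most $M$ orbitals there are finitely many choices of shells and filling. For each choice, the triangle energies depend semialgebraically on at most $(k+1)(M^2+1)$ numbers. For large $k$, the closure of the attainable energy vectors therefore has dimension less than $\binom{k+2}3$. Smooth three-body potentials attain every vector, so some of them cannot be approximated.

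### C. The selfconsistent energy

Let $0\le\gamma\le2$ be a spin-summed density matrix with density $\rho_\gamma$, and put

$$I(\gamma)=\mathrm{Tr}(-\Delta+V_0)\gamma+\int f_{xc}(\rho_\gamma).$$

By Thomson's principle, the Kohn–Sham ground-state energy with the unscreened Coulomb interaction is

$$E_{KS}=U_0+\inf\Big\{I(\gamma)+4\pi\int|\mathbf F|^2:\ \nabla\cdot\mathbf F=\rho_\gamma-n\Big\}.\tag{15}$$

**Theorem 3.** *For every $\varepsilon>0$ there is a two-center model with $|E_{TB}-E_{KS}|\le\varepsilon N$ for all admissible structures in sufficiently wide cells.*

*Proof.* The Appendix shows that $E_{KS}$ is within $\varepsilon N/2$ of a finite-range potential. Apply Theorem 2 to that potential. ∎

In Eq. (15), $n_{op}$ only serves to divide up the electrostatic energy. Any given bound on the size of voids is covered by choosing it broad enough.

### D. Comparison with earlier models

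EMTB approximates the Harris functional with a density-dependent Hamiltonian, a density-dependent pair potential and a cohesive function. Theorem 1 approximates the same functional to any accuracy without these ingredients. The error is at most $C\exp(-cM^{1/(3s+2)})$.

The extensions of Refs. [6–9] may save orbitals. By Theorems 2 and 3, however, none of them is needed to reach a given accuracy in the energy per atom. Theorem 2 is a converse to the body-order expansions of Ref. [11].

The closest universality result that we know of is that of Cook *et al.* [19]. They show that eigenvalues of matrices depending affinely on a fixed list of inputs approximate continuous functions on compact sets. In the present problem the number of atoms is unbounded, the matrix must have Slater–Koster symmetry, and only the sum of the lowest levels is available. Matrix-function networks [20] also use equivariant matrices, but their entries and the function applied to them are learned.

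## V. SUMMARY AND CONCLUSIONS

We have reduced the Harris functional to Eq. (1) in two controlled steps. The first expresses it through products of overlap and kinetic-energy matrices. The second replaces the products by auxiliary orbitals and a pair potential. The range stays fixed, and the number of orbitals grows polylogarithmically with the accuracy. The same form is complete for finite-range potentials and for the selfconsistent energy.

The results have limits. The constants are large, and the construction relies on cancellations between large terms, although $O(\log(1/\varepsilon))$ digits suffice for the parameters. We do not claim that it is faster than existing methods or that it improves a fitted $sp^3$ model. Theorems 2 and 3 give no rate, and their hopping range depends on the target. Theorem 3 concerns only the energy per atom, so it does not control selfconsistent bands, forces or the energy of a single defect. How few orbitals suffice for silicon in practice remains open.

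## APPENDIX: LOCALIZATION OF THE SELFCONSISTENT ENERGY

We cut the cell into cubes and join their electric fields with small compensating charges. This follows the idea of screening constructions for classical Coulomb systems [21]. Here $\delta$ is a new small parameter, and $o(1)$ refers to the limit of large cube side $b$ at fixed $\delta$. The cell volume is comparable to $N$.

**Two tools.** If $\gamma$ is supported in a cube or in the cell, of volume $\Omega$, the Lieb–Thirring inequality $\mathrm{Tr}(1-\Delta)\gamma\ge c\int\rho_\gamma^{5/3}$ [22] gives

$$I(\gamma)\ge c\int\rho_\gamma^{5/3}-C\Omega .\tag{A1}$$

Next, let $\zeta\ge0$ be a smooth spherical bump of integral 1, so narrow that $\rho_0=2\int\zeta^2\ge2n_+$. Let $\mathcal P$ be convolution with $2\zeta*\zeta$, so that $0\le\mathcal P\le2$. For $g>0$ put $\gamma[g]=\rho_0^{-1}\sqrt g\,\mathcal P\sqrt g$. This state has density $g$ and obeys $\gamma[g]\le g/n_+$. Its kinetic energy is $\int|\nabla\sqrt g|^2+C\int g$.

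**Local energies.** For a cube $Q$ of side $b$, let $0\le\theta\le1$ be a rescaled smooth cutoff supported inside $Q$. It equals 1 at distances above $\delta b$ from the boundary, and $|\nabla\theta|\le C/(\delta b)$. Define

$$e_Q=\inf\Big\{I(\theta\gamma\theta)+4\pi\int_Q|\mathbf F|^2:\ 0\le\gamma\le2,\ \ \nabla\cdot\mathbf F=\rho_\gamma-n\ \text{in }Q\Big\},$$

with no boundary condition on $\mathbf F$. Use the trial pair $(\gamma[n],0)$ and Eq. (A1). They show that $|e_Q|\le Cb^3$, and that near-minimizers $(\gamma_Q,\mathbf F_Q)$ satisfy

$$\int(\theta^2\rho_{\gamma_Q})^{5/3}+\int_Q|\mathbf F_Q|^2\le Cb^3.\tag{A2}$$

Take any cubic grid of spacing $b$, keep the cubes contained in the cell, and put $\Theta=\sum_Q\theta^2$. For large $b$ and a sufficiently wide cell, the set $\Sigma$ of points within $2r_c$ of $\{\Theta<1\}$ has volume at most $C\delta N$. We claim that

$$\Big|E_{KS}-U_0-\sum_Qe_Q\Big|\le[C\delta^{1/5}+o(1)]N.\tag{A3}$$

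**Lower bound on $E_{KS}$.** Restrict a near-minimizer of Eq. (15) to each cube. By Eq. (A1), its density satisfies $\int\rho^{5/3}\le CN$. The field energy does not increase. The identity

$$\int|\nabla(\theta\psi)|^2=\int\theta^2|\nabla\psi|^2-\int\theta\Delta\theta\,|\psi|^2$$

shows that the kinetic energy increases by at most $o(1)N$. The operator $V_0-\sum_Q\theta V_0\theta$ is bounded and supported in $\Sigma$. The remaining terms therefore change by at most $C\int_\Sigma(\rho+\rho^{4/3})\le C\delta^{1/5}N$, by Hölder's inequality.

**Upper bound on $E_{KS}$.** Put

$$\gamma'=\sum_Q\theta\gamma_Q\theta,\qquad\sigma=(1-\delta)\sum_Q\nabla\theta^2\cdot\mathbf F_Q,\qquad\omega=1-(1-\delta)\Theta\ge\delta .$$

Let $\eta$ be a smooth mollifier of radius $\delta^2b$. The field

$$\mathbf F'(\mathbf x)=-\int d\mathbf y\,\eta(\mathbf y)\,\mathbf y\int_0^1\sigma(\mathbf x-t\mathbf y)\,dt$$

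has divergence $\eta*\sigma-\sigma$. By Eq. (A2), $\|\mathbf F'\|_2\le\delta^2b\|\sigma\|_2\le C\delta\sqrt N$.

The support of $\eta$ meets a bounded number of cubes. The Cauchy–Schwarz inequality and Eq. (A2) thus give

$$\|\eta*\sigma\|_\infty\le C(\delta^2b)^{-3/2}(\delta b)^{-1}b^{3/2}=o(1),$$

and likewise for its gradient. For large $b$, the density $g=\omega n+\eta*\sigma$ therefore lies between $\omega n/2$ and $2\omega n$. Define

$$\gamma=(1-\delta)\gamma'+\gamma[g],\qquad\mathbf F=(1-\delta)\sum_Q\theta^2\mathbf F_Q+\mathbf F' .$$

Then $0\le\gamma\le2(1-\delta)\Theta+2\omega=2$ and $\nabla\cdot\mathbf F=\rho_\gamma-n$. The pair is thus allowed in Eq. (15).

Its field energy exceeds the sum for the cubes by at most $C\delta N$. We also have $\int g\le C\delta N$ and $\int|\nabla\sqrt g|^2\le[C\delta+o(1)]N$. These bound the increase in the kinetic and potential terms by $[C\delta+o(1)]N$. With $\rho'=\rho_{\gamma'}$, the exchange-correlation energy changes by at most

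$$C\int(1+\rho'^{1/3})(\delta\rho'+g)\le C\delta^{4/5}N.$$

Since $I(\gamma')=\sum_QI(\theta\gamma_Q\theta)$, Eq. (A3) follows.

**Averaging.** Average Eq. (A3) over all translations, rotations and reflections of the grid. Up to an error $C\delta N$ from cubes that cross the cell boundary, the sum becomes

$$U=b^{-3}\int_{O(3)}dO\int_{\rm cell}d\mathbf y\;e_{Q(\mathbf y,O)},$$

where $\mathbf y$ is the center of the cube and $O$ its orientation.

The number $e_Q$ is defined for any finite set of atoms, and only atoms within $r_c$ of $Q$ affect it. It is continuous in their positions. Indeed, $V_0$ varies continuously in norm. A change in $n$ is compensated by adding to $\mathbf F$ an antiderivative along one edge direction. For near-minimizers, $\|\mathbf F\|_2$ and $\mathrm{Tr}\,\theta\gamma\theta$ stay locally bounded.

Multiply $e_Q$ by $\min\{1,\chi(\mathbf y)\}$. This changes nothing for admissible structures and makes the energy of the empty set vanish. Inclusion–exclusion then writes it as a sum over nonempty subsets of the atoms near $Q$, whose number is bounded. Integration over $\mathbf y$ and $O$ makes each cluster function invariant, and it remains continuous and of finite range. So $U$ is a finite-range potential.

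Choose first $\delta$ small, then $b$ large, and then the cell wide. This gives $|E_{KS}-U_0-U|\le\varepsilon N/2$. ∎
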